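\documentclass[twoside]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Relaxation of the $p$-Adic Random Walk\\ in an Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-adic random walk of index $\alpha>1$ in a potential $u(x)$. Bikulov and Zubarev solved this model for a specially tuned potential proportional to $|x|_p^{\alpha-1}$ at infinity, and bounded its relaxation by power laws. We treat an arbitrary potential, with no symmetry or growth assumption. We solve the Cauchy problem in Laplace images and find a necessary and sufficient condition for power-law relaxation with any given exponent. We then prove that no potential produces a pure power law. The relaxation function is never regularly varying with negative index, and the relative amplitude of its oscillations about a power law has a positive lower bound independent of the potential. This statement fails for $\alpha<1$. Finally, for potentials that behave on average like $b|x|_p^{\beta}$, with any $\beta<\alpha$, we find the exact large-time asymptotics. It is a power law with an explicit log-periodic factor when $\beta\neq1$, and a multiple of $1/\ln t$ when $\beta=1$.
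\end{abstract}

\section{Introduction}

In an ultrametric space the distance satisfies
\[
d(x,z)\le\max\{d(x,y),d(y,z)\},
\]
so any two balls are either disjoint or nested. Such spaces describe systems whose states form a hierarchy of basins separated by barriers of increasing height. When the hierarchy is regular, the states can be labelled by the field $\Qp$, and the dynamics is generated by the Vladimirov operator \cite{VVZ}. This description has been applied to the conformational dynamics of proteins \cite{ABKO}, where its characteristic prediction is power-law relaxation.

In the basic model all conformations have the same energy. To remove this restriction, Bikulov and Zubarev \cite{BZ} considered the equation of $p$-adic random walk in a potential,
\begin{equation}\label{eq}
\frac{\partial f(x,t)}{\partial t}=\int_{\Qp}\frac{u(y)f(y,t)-u(x)f(x,t)}{|x-y|_p^{\alpha+1}}\,d_py,\qquad f(x,0)=\one_{\Zp}(x),
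\end{equation}
with $\alpha>1$. They took $u(x)=b|x|_p^{\alpha-1}$ outside $\Zp$, and one particular value of $u$ on $\Zp$, for which (\ref{eq}) reduces to an equation with a source in $\Zp$. For the function $S(t)=\int_{\Zp}f(x,t)\,d_px$ they obtained upper and lower bounds of order $t^{-|\alpha-2|}$ for $S(t)-S(\infty)$, with a logarithmic law at $\alpha=2$. They left other potentials open and reported numerical evidence that the power law persists for nearby exponents.

Later work showed that ultrametric power laws carry logarithmic oscillations. Bendikov, Cygan and Woess \cite{BCW} proved that the heat kernel of a homogeneous hierarchical Laplacian does not vary regularly. Bikulov and Zubarev computed the oscillations for free diffusion and for diffusion with a sink, on $\Qp$ \cite{BZ23} and on countable ultrametric spaces \cite{BZ24}. These results use an explicit basis of eigenfunctions, or a rank-one perturbation of such a basis, which a general potential destroys. For diffusions on self-similar fractals, oscillations were established by Kajino \cite{Kaj}.

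Equation (\ref{eq}) describes a time change of the free walk. For time-changed stable processes on the line, exponential ergodicity is studied in \cite{CW,Wang}. For resistance forms, time changes are studied in \cite{CHK}, and heat kernel bounds under volume growth assumptions in \cite{Cro}. For one-dimensional diffusions, regular variation of the speed measure corresponds to regular variation of the spectral function \cite{KW,Kas}, so pure power laws do occur there.

The present paper treats (\ref{eq}) with an arbitrary potential. Our principal result is that, in contrast with the line, the oscillations cannot be removed by any choice of $u$. A sphere $|x|_p=p^n$ acts on the walk as a resonator attached to its path to infinity, and at the resonant frequency it reflects completely. This is the mechanism of the Fano antiresonance \cite{Fano}. Three further ideas are borrowed. The relation between ultrametric jump processes and electrical networks on trees goes back to \cite{Kig,BGPW}. Scaling limits of Weyl functions are used as in \cite{KW}. In the case of infinite total mass, our two-sided bounds are of the type known for resistance forms \cite{Cro}.

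In Section 2 we solve (\ref{eq}) for an arbitrary potential. In Section 3 we characterize the potentials that give power-law relaxation. In Section 4 we prove that this relaxation always oscillates. In Section 5 we find its exact form for asymptotically power-law potentials. Appendices A, B and C contain the auxiliary estimates and calculations. Appendix D shows that oscillations can be absent when $\alpha<1$.

\section{The solution of the equation with an arbitrary potential}

Except in Appendix D we assume $\alpha>1$. A \emph{potential} is any function $u:\Qp\to(0,\infty)$ that is constant on the cosets of $\Zp$. The uniformly locally constant potentials of \cite{BZ} reduce to this case by a dilation. We regard all functions as functions on the countable set $X=\Qp/\Zp$.

A ball of radius $p^n$, $n\ge0$, is said to have level $n$. It consists of $p^n$ points of $X$, and for $n\ge1$ it splits into $p$ children of level $n-1$. Let $B_n$ be the ball of level $n$ containing $0$, and let $S_n=B_n\setminus B_{n-1}$. Put
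\[
m(x)=\frac1{u(x)},\qquad V_n=m(B_n),\qquad M=m(X)\in(0,\infty],
\]
\[
\rho=p^{\alpha-1},\quad \kappa=1-p^{-\alpha},\quad \gamma=\frac{1-p^{-\alpha-1}}{p^\alpha-1},\quad c_0=\frac{1-p^{-1}}{p^\alpha-1}<\gamma .
\]
We use the convention $1/\infty=0$. The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f\lesssim g$ and $g\lesssim f$, that is, $f/g$ eventually stays between two positive constants.

Define
\[
Ag(x)=\sum_{y\ne x}\frac{g(x)-g(y)}{|x-y|_p^{\alpha+1}},\qquad \mathcal E(g)=\sum_x g(x)Ag(x).
\]
Then $A$ is $\gamma$ times the Vladimirov operator, and $\mathcal E(\one_{B_n})=c_0\rho^{-n}$.

Equation (\ref{eq}) is the forward equation of the Markov chain with generator $-L$, where $L=uA$. Since $\mathcal E(\one_{B_n})\to0$, the chain is recurrent and does not explode. Its distribution is therefore the only non-negative solution of (\ref{eq}) of mass at most one, and this is the solution we study. The operator $L$ is self-adjoint in $L^2(m)$, and its form is the closure of $\mathcal E$ from finitely supported functions. Its kernel consists of the constants if $M<\infty$ and is trivial otherwise.

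Let $e_x=\one_{\{x\}}/m(x)$ and $P(t,x,y)=\langle e^{-tL}e_x,e_y\rangle$, so that $f(x,t)=m(x)P(t,0,x)$. Let $\mu$ be the spectral measure of $e_0$. The \emph{relaxation function} is
\[
K(t)=P(t,0,0)-\frac1M=\int_{(0,\infty)}e^{-\lambda t}\mu(d\lambda)=u(0)\bigl(S(t)-S(\infty)\bigr).
\]

We attach to the edge joining a ball of level $n$ to its parent the resistance
\[
r_0=\frac1\gamma,\qquad r_n=\frac\kappa\gamma\rho^n\quad(n\ge1).
\]
Put $R_n=\sum_{k<n}r_k$ and $R=\kappa/(\gamma(\rho-1))$. Then $R_n\le R\rho^n$ and $R_n\sim R\rho^n$.

\begin{lemma}\label{ohm}
Let $g$ be bounded, and let $\langle\cdot\rangle_B$ denote the arithmetic mean over $B$. Define currents and voltages by $J(B)=\sum_{x\in B}Ag(x)$, $v(\{x\})=g(x)$ and
\[
v(B)=\langle g\rangle_B-\gamma^{-1}p^{\alpha(n-1)}\langle Ag\rangle_B
\]
for a ball $B$ of level $n\ge1$. Then for each child $C$ of $B$,
\begin{equation}\label{ohmlaw}
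v(C)-v(B)=r_{n-1}J(C).
\end{equation}
\end{lemma}

\begin{proof}
The function $p^{1-n}\one_C-p^{-n}\one_B$ is an eigenfunction of $A$ with eigenvalue $\gamma p^{\alpha(1-n)}$ \cite{VVZ,BGPW}. Pairing it with $Ag$ gives
\[
v(B)=\langle g\rangle_C-\gamma^{-1}p^{\alpha(n-1)}\langle Ag\rangle_C .
\]
Subtract this from the definition of $v(C)$ and use $\langle Ag\rangle_C=p^{1-n}J(C)$.
\end{proof}

Summing (\ref{ohmlaw}) along the path from a point $x\in B$ to a ball $B$ of level $n$, we obtain
\begin{equation}\label{path}
g(x)=v(B)+\sum_{y\in B}\mathsf R_n(x,y)Ag(y),\qquad \mathsf R_n(x,y)=\sum_{k<n}r_k\one_{\{|x-y|_p\le p^k\}} .
\end{equation}

Define rational functions of $s$, the admittances, by
\begin{equation}\label{adm}
Y_{\{x\}}=sm(x),\qquad Y_B=\sum_{C}\frac{Y_C}{1+r_{n-1}Y_C},
\end{equation}
where $B$ has level $n$ and $C$ runs over its children. Write $Y_n=Y_{B_n}$. Let $y_n$ be the part of the sum for $Y_n$ that comes from the children $C\subset S_n$. Finally put
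\[
\varphi_n=\prod_{k<n}(1+r_kY_k),\qquad F_n=\sum_{k<n}\frac{r_k}{\varphi_k\varphi_{k+1}} .
\]
We denote by $\mathcal B$ the class of complete Bernstein functions, whose properties are recalled in Appendix A. All $Y_B$ and $y_n$ belong to $\mathcal B$.

\begin{theorem}\label{exact}
For every potential and every $s>0$,
\begin{equation}\label{series}
F(s):=\int_0^\infty e^{-st}P(t,0,0)\,dt=\sum_{n=0}^\infty\frac{r_n}{\varphi_n(s)\varphi_{n+1}(s)} .
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{split}
F=F_n+\frac{G_n}{\varphi_n^2},\qquad G_n=\frac1{Y_n+Z_n},
\end{equation}
where $Z_n\in\mathcal B$, $0\le Z_n\le1/r_n$ for $s>0$, and
\begin{equation}\label{Zrec}
Z_n=\frac{y_{n+1}+Z_{n+1}}{1+r_n(y_{n+1}+Z_{n+1})} .
\end{equation}
\end{theorem}

\begin{proof}
The function $g(x)=\int_0^\infty e^{-st}P(t,x,0)\,dt$ is bounded and satisfies $Ag=\one_{\{0\}}-smg$. If $C$ is a child of a ball $B$ of level $n$ and $J(C)=c-Y_Cv(C)$, then (\ref{ohmlaw}) gives
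\[
J(C)=\frac{c-Y_Cv(B)}{1+r_{n-1}Y_C}.
\]
By induction, $J(B)=-Y_Bv(B)$ when $0\notin B$, and $J(B_n)=1/\varphi_n-Y_nv(B_n)$. Substituting into (\ref{ohmlaw}), we find
\begin{equation}\label{tele}
\frac{v(B_n)}{\varphi_n}=\frac{r_n}{\varphi_n\varphi_{n+1}}+\frac{v(B_{n+1})}{\varphi_{n+1}} .
\end{equation}
The voltages are bounded, because $|\langle Ag\rangle_{B_n}|\le2c_0p^{-\alpha n}\sup|g|$. The products $Y_n\varphi_n$ increase with $n$, because
\[
Y_{n+1}\varphi_{n+1}=Y_n\varphi_n+y_{n+1}\varphi_{n+1}.
\]
Hence $\varphi_{n+1}-\varphi_n=r_nY_n\varphi_n\ge r_nY_0$, and $\varphi_n\to\infty$. Summing (\ref{tele}) gives (\ref{series}).

Define $G_n$ and $Z_n$ by (\ref{split}). Then
\[
G_n=\varphi_n^2\sum_{k\ge n}\frac{1}{Y_k\varphi_k}\Bigl(\frac1{\varphi_k}-\frac1{\varphi_{k+1}}\Bigr)\le\frac1{Y_n},
\]
so $Z_n\ge0$. The identity
\[
G_n=\frac{r_n}{1+r_nY_n}+\frac{G_{n+1}}{(1+r_nY_n)^2},
\]
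together with (\ref{adm}), is equivalent to (\ref{Zrec}). Hence $Z_n\le1/r_n$. The map $Z_{n+1}\mapsto Z_n$ is $1$-Lipschitz on $[0,\infty)$ and preserves $\mathcal B$. Replacing $Z_k$ by $0$ and letting $k\to\infty$ shows that $Z_n\in\mathcal B$.
\end{proof}

Since $G_n$ is the reciprocal of a function in $\mathcal B$, it has the form
\[
G_n(s)=\mathrm{const}+\int\frac{\mu_n(d\lambda)}{s+\lambda}
\]
with a positive measure $\mu_n$. Let $\mathcal P_n$ be the set of reciprocals of the eigenvalues of the matrix $\mathsf R_n(x,y)m(y)$, $x,y\in B_n$. Put
\[
T_n=\sum_{\ell=1}^nR_\ell\,m(S_\ell),\qquad U_n=\sum_{k<n}r_kV_k .
\]
Both $T_n$ and $U_n$ are at most $R_nV_n$. The next lemma is proved in Appendix A.

\begin{lemma}\label{aux}
Let $n\ge1$.

\textup{(i)} For a ball $B$ of level $n$ and $s>0$,
\[
\frac{sm(B)}{1+sm(B)R_n}\le Y_B(s)\le sm(B).
\]
The same bounds hold for $y_n$, with $S_n$ in place of $B$.

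\textup{(ii)} The poles of $Y_n$, $y_n$, $F_n$ and $1/\varphi_n$ lie in $-\mathcal P_n$, and
\[
\mu(d\lambda)=\varphi_n(-\lambda)^{-2}\mu_n(d\lambda)\quad\text{on }(0,\infty)\setminus\mathcal P_n .
\]

\textup{(iii)} The set $\mathcal P_n$ has at most $1+2\lambda T_n$ points in $(0,\lambda]$. Its smallest point lies between $1/(R_nV_n)$ and $1/(R_nm(0))$.

\textup{(iv)} For complex $s$ with $|s|T_n<1$,
\[
\varphi_n(s)=1+sU_n(1+\varepsilon),\qquad|\varepsilon|\le\frac{|s|T_n}{1-|s|T_n}.
\]
\end{lemma}

\section{A criterion for power-law relaxation}

Put
\[
H_n=\frac1{V_n}-\frac1M,\qquad \tau_n=\rho^nV_n\Bigl(1-\frac{V_n}M\Bigr).
\]
The following bounds are proved in Appendix B.

\begin{lemma}\label{bounds}
For every potential the following statements hold.

\textup{(i)} If $\lambda T_n\le1/3$, then $\mu(0,\lambda]\le4H_n$.

\textup{(ii)} There are $c=c(p,\alpha)>0$ and $t_*=t_*(u)$ such that $K(c\tau_n)\ge cH_n$ whenever $\tau_n\ge t_*$.
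\end{lemma}

By a \emph{law of exponent} $\nu>0$ we mean a positive, continuous, decreasing function $\Phi$ on $[0,\infty)$ that is regularly varying at infinity with index $-\nu$. We use the standard properties of regularly varying functions \cite[Chapter 1]{BGT}.

\begin{theorem}\label{crit}
Let $\Phi$ be a law of exponent $\nu$. Then $K(t)\asymp\Phi(t)$ if and only if $H_n\asymp\Phi(\tau_n)$ and, in the case $M=\infty$, also $\nu<1$.

In particular, $K(t)\asymp t^{-\nu}$ if and only if one of the following holds:
\[
M=\infty,\quad\nu<1,\quad\int_{|x|_p\le p^n}\frac{d_px}{u(x)}\asymp\rho^{n\nu/(1-\nu)};
\]
\[
M<\infty,\quad\int_{|x|_p>p^n}\frac{d_px}{u(x)}\asymp\rho^{-n\nu/(1+\nu)}.
\]
\end{theorem}

\begin{proof}
We first record two facts. If $\mu(0,\lambda]\lesssim\Phi(1/\lambda)$ as $\lambda\to0$, then $K\lesssim\Phi$. This follows from $K(t)=t\int_0^\infty e^{-\lambda t}\mu(0,\lambda]\,d\lambda$ and Potter's bounds. If $K\asymp\Phi$, then
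\begin{equation}\label{taub}
\mu(0,\lambda]\asymp\Phi(1/\lambda).
\end{equation}
Indeed, $\mu(0,1/t]\le eK(t)$, and $\mu(0,\omega/t]\ge K(t)-e^{-\omega/2}K(t/2)$, where $\omega$ can be taken to be a large constant.

Next we restate the condition. Put
\[
\Psi(t)=t\Phi(t),\quad q=\rho^{-1/(1-\nu)}\qquad\text{if }M=\infty,\ \nu<1,
\]
\[
\Psi(t)=\frac{t}{M^2\Phi(t)},\quad q=\rho^{-1/(1+\nu)}\qquad\text{if }M<\infty.
\]
The function $\Psi$ is regularly varying with positive index. For large $n$ choose $t_n$ with $\Psi(t_n)=\rho^n$. Then $t_{n+1}/t_n\to1/q>1$. We have $H_n=\rho^n/\tau_n$ in the first case and $H_n\sim\tau_n/(M^2\rho^n)$ in the second. Since $H_n\to0$, the condition $H_n\asymp\Phi(\tau_n)$ forces $\tau_n\to\infty$, and it is equivalent to $\tau_n\asymp t_n$.

We also have
\begin{equation}\label{Tn}
\tau_n\lesssim t_n\quad\Longrightarrow\quad T_n\lesssim t_n .
\end{equation}
For $M=\infty$ this follows from $T_n\le R\tau_n$. For $M<\infty$ use $m(S_\ell)\le M-V_{\ell-1}\sim\tau_{\ell-1}\rho^{1-\ell}$ and sum a geometric series.

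\emph{Sufficiency.} Let $\tau_n\asymp t_n$. By (\ref{Tn}) and Lemma \ref{bounds}, for a small $c>0$,
\[
\mu(0,c/t_n]\lesssim\Phi(t_n),\qquad K(ct_n)\gtrsim\Phi(t_n).
\]
The ratios $t_{n+1}/t_n$ are bounded, so monotonicity gives $\mu(0,\lambda]\lesssim\Phi(1/\lambda)$ and $K\gtrsim\Phi$. Hence $K\asymp\Phi$.

\emph{Necessity for $M=\infty$.} Here $\tau_n\to\infty$ and $T_n\le R\tau_n$. Lemma \ref{bounds} and (\ref{taub}) give $H_n\asymp\Phi(\tau_n)$, that is, $\tau_n\Phi(\tau_n)\asymp\rho^n$. By (\ref{split}) and Lemma \ref{aux}(i),
\[
F(s)\le R_n+\frac1{Y_n(s)}\le2R_n+\frac1{sV_n}.
\]
Therefore
\[
\int_0^{\tau_n}K(t)\,dt\le eF(1/\tau_n)\lesssim\rho^n\asymp\tau_n\Phi(\tau_n).
\]
On the other hand, $\int_{\varepsilon t}^t\Phi(t')\,dt'\sim t\Phi(t)\int_\varepsilon^1x^{-\nu}dx$ for each $\varepsilon\in(0,1)$. Letting $\varepsilon\to0$ excludes $\nu\ge1$.

\emph{Necessity for $M<\infty$.} If $\tau_n$ exceeds a fixed threshold, Lemma \ref{bounds}(ii) gives $H_n\lesssim\Phi(\tau_n)$. This means $\Psi(\tau_n)\lesssim\rho^n$, so $\tau_n\lesssim t_n$. If $\tau_n$ is below the threshold, then $\tau_n\le t_n$ for large $n$ anyway. Hence $T_n\lesssim t_n$ by (\ref{Tn}). Now Lemma \ref{bounds}(i) and (\ref{taub}) give $H_n\gtrsim\Phi(t_n)$, which means $\tau_n\gtrsim t_n$.

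The last assertion is the case $\Phi(t)=(1+t)^{-\nu}$.
\end{proof}

\begin{remark}\label{unif}
Suppose that $1/2\le K/\Phi\le4$ for large $t$. Then the proof gives
\begin{equation}\label{scales}
C^{-1}t_n\le\tau_n\le Ct_n,\qquad T_n\le Ct_n\qquad(n\ge n_0),
\end{equation}
where $C$ depends only on $p$, $\alpha$ and $\nu$. Only $n_0$ depends on $u$ and $\Phi$.
\end{remark}

The choice of the initial and final points does not affect these asymptotics. The following statement is also proved in Appendix B.

\begin{corollary}\label{points}
If $K\asymp\Phi$ for a law $\Phi$, then $P(t,x,y)-1/M\sim K(t)$ for all $x,y\in X$. In particular, $f(x,t)-f(x,\infty)\sim K(t)/u(x)$.
\end{corollary}

\section{Oscillations of the relaxation function in an arbitrary potential}

\begin{theorem}\label{osc}
For each $\nu>0$ there is $\delta=\delta(p,\alpha,\nu)>0$ with the following property. For every potential and every law $\Phi$ of exponent $\nu$ such that $K\asymp\Phi$,
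\[
\limsup_{t\to\infty}\frac{K(t)}{\Phi(t)}\ge(1+\delta)\liminf_{t\to\infty}\frac{K(t)}{\Phi(t)} .
\]
In particular, there is no potential for which $K$ is regularly varying with negative index.
\end{theorem}

\begin{proof}
The last assertion follows from the first on taking $\Phi=K$. Suppose the first is false. After multiplying the laws by constants, we obtain a sequence of potentials and laws, indexed by $i\ge1$, with
\[
1\le\liminf K/\Phi\le\limsup K/\Phi\le1+1/i .
\]
We suppress the index $i$. We may assume that $M$ is finite for all $i$ or infinite for all $i$. Then (\ref{scales}) holds with a common constant $C$.

\emph{Step 1. Choice of a scale.} If $M=\infty$, then $V_n\asymp t_n\rho^{-n}$, which increases geometrically. If $M<\infty$, then $M-V_n\asymp t_n\rho^{-n}$, which decreases geometrically. Hence, over a fixed number of levels, $V_n$ at least doubles or $M-V_n$ at least halves. One of the spheres in between carries a fixed fraction of this change. So for each $i$ there are infinitely many $N$ with
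\begin{equation}\label{heavy}
c\,t_N\le\rho^Nm(S_N)\le C't_N,
\end{equation}
where $c$ and $C'$ do not depend on $i$. The upper bound comes from $R_Nm(S_N)\le T_N$.

Choose such levels $N=N_i$ increasing sufficiently fast. Then, as $i\to\infty$, the following hold for each fixed $j\in\mathbb Z$ and $t>0$. The bounds (\ref{scales}) apply to $n=N+j$, and
\[
\frac{t_{N+j}}{t_N}\to q^{-j},\qquad\frac{K(t\,t_N)}{\Phi(t_N)}\to t^{-\nu}.
\]
If $M<\infty$, then in addition
\begin{equation}\label{fin}
\frac{U_{N+j}}{MR\rho^{N+j}}\to1,\qquad\frac{m(0)\rho^N}{t_N}\to\infty .
\end{equation}
By the continuity theorem for Laplace transforms,
\begin{equation}\label{vague}
\frac{\mu(d\lambda/t_N)}{\Phi(t_N)}\to\frac{\lambda^{\nu-1}}{\Gamma(\nu)}\,d\lambda\quad\text{vaguely on }(0,\infty).
\end{equation}

\emph{Step 2. The limiting admittances.} The functions
\[
\rho^Ny_{N+j}(s/t_N),\qquad\rho^NY_{N+j}(s/t_N),\qquad\rho^NZ_{N+j}(s/t_N)
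\]
belong to $\mathcal B$, and for $s>0$ they are bounded by a constant times $\rho^{-j}$. Along a subsequence they converge, for every $j$, to functions $\hat y_j,\hat Y_j,\hat Z_j\in\mathcal B$. With $\hat r_j=\kappa\rho^j/\gamma$, equation (\ref{Zrec}) becomes
\begin{equation}\label{Zhat}
\hat Z_j=\frac{\hat y_{j+1}+\hat Z_{j+1}}{1+\hat r_j(\hat y_{j+1}+\hat Z_{j+1})} .
\end{equation}
Lemma \ref{aux}(i), with (\ref{scales}) or (\ref{fin}), gives $\hat Y_j\not\equiv0$. Hence
\[
\rho^{-N}G_{N+j}(s/t_N)\to\hat G_j(s):=\frac1{\hat Y_j(s)+\hat Z_j(s)}.
\]

By Lemma \ref{aux}(ii), (iii) and (\ref{scales}), the rescaled functions $y_{N+j}$ and $Y_{N+j}$ have a bounded number of poles in each bounded interval. So the representing measures of $\hat y_j$ and $\hat Y_j$ have finite support in each bounded interval. These functions are therefore meromorphic in $\mathbb C\setminus\{0\}$.

By Lemma \ref{aux}(i) and (\ref{heavy}), $0<\hat y_0(s)\le C''\min(s,1)$ for $s>0$. Thus $\hat y_0$ has no constant or linear term, and its representing measure is not zero. Consequently $\hat y_0$ has a pole at some point $-\lambda_*<0$.

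\emph{Step 3. The antiresonance.} Call a function \emph{reflecting} if it has a limit in $\mathbb R\cup\{\infty\}$ as $s$ tends to $-\lambda_*$ vertically from above. Real M\"obius maps preserve this property.

Let $y,Z\in\mathcal B$, with $y$ meromorphic near $-\lambda_*$. If $y$ has a pole there, then $\operatorname{Im}y\to+\infty$ and $\operatorname{Im}Z\ge0$, so $y+Z$ is reflecting whatever $Z$ is. If $y$ is regular there, its value is real, so $y+Z$ is reflecting whenever $Z$ is.

It follows that $\hat y_0+\hat Z_0$ is reflecting. By (\ref{Zhat}) and downward induction, $\hat Z_j$ is reflecting for every $j<0$. Hence \emph{$\hat G_j$ is reflecting for every $j<0$.}

\emph{Step 4. The contradiction.} By (\ref{scales}) we can fix $j<0$ so that, for $n=N+j$ and large $i$,
\[
8\lambda_*R_nV_n\le t_N\quad\text{if }M=\infty,\qquad 8\lambda_*T_n\le t_N\quad\text{if }M<\infty.
\]
Then $t_N\mathcal P_n$ does not meet the interval $I=(\lambda_*/2,2\lambda_*)$. For $M=\infty$ this follows at once from Lemma \ref{aux}(iii). For $M<\infty$ the same lemma leaves at most one point of $t_N\mathcal P_n$ in $(0,2\lambda_*]$, and by (\ref{fin}) the smallest point tends to zero.

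On the annulus $\lambda_*/2<|s|<2\lambda_*$ consider the analytic functions
\[
w_i(s)=\rho^{-N}t_N\Phi(t_N)\,\varphi_n(s/t_N)^2 .
\]
If $M=\infty$, then $\rho^{-N}t_N\Phi(t_N)=1$, and Lemma \ref{aux}(iv) gives $|\varphi_n(s/t_N)-1|\le1/3$. If $M<\infty$, then $\rho^{-N}t_N\Phi(t_N)=(t_N/(M\rho^N))^2$, and Lemma \ref{aux}(iv) and (\ref{fin}) give $|\varphi_n(s/t_N)|\asymp M\rho^N/t_N$. In both cases $|w_i|$ is bounded above and below by positive constants. Along a subsequence, $w_i$ converges to an analytic function $w$ that is positive on $-I$.

The representing measure of $\rho^{-N}G_n(s/t_N)$ is $\rho^{-N}t_N\mu_n(d\lambda/t_N)$. By Lemma \ref{aux}(ii), on $I$ it equals $w_i(-\lambda)\mu(d\lambda/t_N)/\Phi(t_N)$. By (\ref{vague}), the representing measure of $\hat G_j$ therefore has the positive real-analytic density $w(-\lambda)\lambda^{\nu-1}/\Gamma(\nu)$ on $I$. By the Sokhotski--Plemelj formula, $\hat G_j(-\lambda_*+i0)$ is finite and has nonzero imaginary part. This contradicts Step 3.
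\end{proof}

\section{Asymptotic behaviour in a power-law potential}

Let $\beta<\alpha$ and $b>0$. We assume that for every ball $C\subset\{|x|_p=1\}$,
\begin{equation}\label{avg}
\lim_{n\to\infty}p^{n(\beta-1)}\int_{p^{-n}C}\frac{d_px}{u(x)}=\frac1b\int_Cd_px .
\end{equation}
This holds if $u(x)\sim b|x|_p^\beta$ as $|x|_p\to\infty$. It also holds almost surely if $u(x)=|x|_p^\beta\,\xi(x)$ outside $\Zp$, where the $\xi(x)>0$, $x\in X$, are independent and identically distributed with $\mathbb E\,\xi^{-1}=1/b$. To see this, apply the strong law of large numbers to the disjoint sets $p^{-n}C$, whose sizes grow geometrically.

Put
\[
q=p^{\beta-\alpha},\qquad\nu=\frac{|1-\beta|}{\alpha-\beta},\qquad(z)_\infty=\prod_{k\ge0}(1-zq^k).
\]
For $\beta<1$ define
\begin{equation}\label{a1}
\Lambda=\gamma b,\qquad a=\frac{b\kappa^2}{1-p^{-1}}\left[\frac{(p^{\beta-1})_\infty\,(qp^{-\alpha})_\infty}{(q)_\infty\,(qp^{-1})_\infty}\right]^2 .
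\end{equation}
For $1<\beta<\alpha$ the mass $M$ is finite, and we define
\begin{equation}\label{a2}
\Lambda=\gamma b\rho,\qquad a=\frac{1-p^{-1}}{b\kappa^2M^2}\left[\frac{(p^{1-\alpha})_\infty\,(qp^{-1})_\infty}{(q)_\infty\,(qp^{-\alpha})_\infty}\right]^2 .
\end{equation}

\begin{theorem}\label{sharp}
Assume \textup{(\ref{avg})}. If $\beta\ne1$, then as $t\to\infty$,
\begin{equation}\label{main}
K(t)\sim a\sum_{k\in\mathbb Z}q^{\nu k}e^{-\Lambda q^kt}=\frac{a}{h(\Lambda t)^\nu}\sum_{l\in\mathbb Z}\Gamma\Bigl(\nu-\frac{2\pi il}{h}\Bigr)(\Lambda t)^{2\pi il/h},
\end{equation}
where $h=(\alpha-\beta)\ln p$. If $\beta=1$, then
\begin{equation}\label{log}
K(t)\sim\frac{b(\alpha-1)\ln p}{(1-p^{-1})\ln t}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{avg}), $m(S_n)\sim b^{-1}(1-p^{-1})p^{n(1-\beta)}$, so $T_n\asymp q^{-n}$. The case $\beta=1$ is settled at the end of Appendix B. Let $\beta\ne1$. Theorem \ref{crit} and (\ref{taub}) give
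\begin{equation}\label{tight}
\mu(0,\lambda]\le C\lambda^\nu\qquad(\lambda>0).
\end{equation}

Lemma \ref{limit} in Appendix C shows that $\rho^{-N}G_{N+j}(q^Ns)$ converges as $N\to\infty$, for each $j\in\mathbb Z$. It also identifies the representing measure of the limit on any fixed compact interval $I\subset(0,\infty)$, for $j$ sufficiently negative. This measure is
\begin{equation}\label{limmeas}
\bigl(1+O(q^{|j|})\bigr)\,\omega_j(\lambda)^2\;a\sum_{k\in\mathbb Z}q^{\nu k}\delta_{\Lambda q^k}(d\lambda),
\end{equation}
where $\omega_j=1$ for $\beta<1$ and $\omega_j(\lambda)=MR\rho^j\lambda$ for $\beta>1$. Thus (\ref{limmeas}) is the vague limit of $(q\rho)^{-N}\mu_{N+j}(q^Nd\lambda)$ on the interior of $I$.

Take $j$ sufficiently negative and $N$ large. As in Step 4 of the proof of Theorem \ref{osc}, the set $\mathcal P_{N+j}$ does not meet $q^NI$. Lemma \ref{aux}(iv) gives, uniformly for $\lambda\in I$,
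\[
\varphi_{N+j}(-q^N\lambda)^2=\bigl(1+O(q^{|j|})+o(1)\bigr)\,\omega_j(\lambda)^2\times\begin{cases}1,&\beta<1,\\(q\rho)^{2N},&\beta>1.\end{cases}
\]
Note that $q^\nu=q\rho$ for $\beta<1$, and $q^\nu=(q\rho)^{-1}$ for $\beta>1$. Apply Lemma \ref{aux}(ii), let $N\to\infty$, and then let $j\to-\infty$. We obtain
\[
q^{-\nu N}\mu(q^Nd\lambda)\to a\sum_{k\in\mathbb Z}q^{\nu k}\delta_{\Lambda q^k}\quad\text{vaguely on }(0,\infty).
\]
By (\ref{tight}) the Laplace transforms converge too, uniformly for $t\in[1,1/q]$. This is the first relation in (\ref{main}).

The second relation is the Fourier series of an $h$-periodic function of $\ln(\Lambda t)$, as in \cite{BCW,BZ23}. Its coefficients are Euler integrals.
\end{proof}

The Gamma function has no zeros, so the periodic factor in (\ref{main}) is not constant. This agrees with Theorem \ref{osc}.

\begin{remark}
The potential of \cite{BZ} has $\beta=\alpha-1$ and $u(0)=b(1-p^{-1})/\kappa$. Then $q=1/p$ and $\nu=|\alpha-2|$. For $\alpha>2$ the products in (\ref{a2}) telescope, and
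\[
\frac a{u(0)}=\frac{(p^\alpha-1)(p^{\alpha-2}-1)^2}{p^{\alpha-2}(p^{\alpha-1}-1)^2}.
\]
This is the constant $C_{\max}(\alpha)$ in the upper bound for the residues in \cite{BZ}, which is therefore sharp. For $\alpha=2$, formula (\ref{log}) gives
\[
S(t)\sim\frac{p+1}{p-1}\,\frac{\ln p}{\ln t}.
\]
This corrects the order $(\ln t)^{-2}$ stated in \cite{BZ}, where the coefficient contains $\Gamma(0)$. For $\beta=0$ and $b=1$, formula (\ref{main}) reduces to the known asymptotics of free diffusion \cite{BCW,BZ23}.
\end{remark}

\section{Conclusion}

For $\alpha>1$, the presence of a power law in the model (\ref{eq}) depends only on the masses that the measure $d_px/u(x)$ gives to the balls centred at the origin. Theorem \ref{crit} states exactly which masses produce it. Power-law potentials give the exponent $|1-\beta|/(\alpha-\beta)$ for all $\beta<\alpha$ with $\beta\neq1$. This proves the persistence of the power law observed numerically in \cite{BZ}. Logarithmic oscillations, previously derived for explicitly diagonalizable models, survive every potential that leaves a power law in place.

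Two questions remain open. The constant $\delta$ in Theorem \ref{osc} is obtained by compactness, and we have no explicit value for it. We also have not decided whether a pure power law is possible at $\alpha=1$, the value that separates Theorem \ref{osc} from the example of Appendix D.

\section*{Appendix A. Some auxiliary results}

The class $\mathcal B$ consists of the functions
\[
c+c's+\int_{(0,\infty)}\frac s{s+\lambda}\,\eta(d\lambda),\qquad c,c'\ge0,
\]
where $\eta$ is a positive measure with $\int(1+\lambda)^{-1}\eta(d\lambda)<\infty$. We use the following facts \cite[Chapters 2, 6, 7]{SSV}. Functions in $\mathcal B$ have non-negative imaginary part in the upper half-plane. The class is closed under sums, under the maps $Y\mapsto Y/(1+rY)$ with $r>0$, and under pointwise limits on $s>0$. A sequence in $\mathcal B$ that is bounded at $s=1$ has a convergent subsequence. The reciprocal of a nonzero element of $\mathcal B$ is a Stieltjes function. For both classes, pointwise convergence implies vague convergence of the representing measures on $(0,\infty)$.

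\begin{proof}[Proof of Lemma \ref{aux}]
(i) By induction, the term of (\ref{adm}) belonging to a child $C$ lies between $sm(C)/(1+sm(C)R_n)$ and $sm(C)$. Sum over the children.

(ii) Let $s>0$. Set $v(B_n)=1$. For each smaller ball $C\subset B_n$ of level $k$ with parent $B$, set $v(C)=v(B)/(1+r_kY_C)$. For all these balls set $J(C)=-Y_Cv(C)$. Then $J$ is additive, (\ref{ohmlaw}) holds, and $J(\{x\})=-sm(x)v(\{x\})$. Summing along paths as in (\ref{path}), we see that $\phi(x)=v(\{x\})$ satisfies
\begin{equation}\label{hom}
\phi=(I+s\mathsf R_nm)^{-1}\one .
\end{equation}
Moreover,
\[
\phi(0)=\frac1{\varphi_n},\qquad Y_n=s\sum_{B_n}m\phi,\qquad y_n=s\sum_{S_n}m\phi .
\]
Now apply (\ref{path}) to the function $g$ from the proof of Theorem \ref{exact}, and compare with (\ref{tele}). This gives
\[
F_n=\bigl[(I+s\mathsf R_nm)^{-1}\mathsf R_n\bigr](0,0).
\]
These identities between rational functions locate the poles. Off $-\mathcal P_n$, the functions $F_n$ and $\varphi_n^{-2}$ are analytic, and they are real on the real axis. Stieltjes inversion in (\ref{split}) gives the formula for $\mu$.

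(iii) The matrix $m^{1/2}\mathsf R_nm^{1/2}$ is positive definite. Its largest eigenvalue lies between the diagonal entry $R_nm(0)$ and the trace $R_nV_n$. Consider the kernel
\[
\mathsf R'(x,y)=\mathsf R_n(x,y)-\mathsf R_n(x,0)-\mathsf R_n(0,y)+\mathsf R_n(0,0).
\]
It is positive semidefinite, and $\mathsf R'(x,x)=2R_\ell$ for $x\in S_\ell$. Hence $m^{1/2}\mathsf R'm^{1/2}$ has trace $2T_n$. The quadratic forms of $\mathsf R_n$ and $\mathsf R'$ agree on vectors with zero sum, a subspace of codimension one. By the min-max principle, the $(k+1)$-st largest eigenvalue of $\mathsf R_nm$ is at most $2T_n/k$.

(iv) For $x\in S_\ell$, $\ell\le n$, put
\[
\eta_x(y)=\mathsf R_n(x,y)-\mathsf R_n(0,y),
\]
and put $\eta_0=0$. The function $\eta_x$ is supported in $B_\ell$ and satisfies $|\eta_x|\le R_\ell$. By (\ref{hom}), the function $\tilde\phi=\varphi_n\phi$ satisfies
\[
\tilde\phi(x)-1=-s\sum_y\eta_x(y)m(y)\tilde\phi(y).
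\]
Hence $D=\sum_{B_n}m|\tilde\phi-1|$ obeys $D\le|s|T_n(D+V_n)$. It follows that
\[
Y_n\varphi_n=s\sum_{B_n}m\tilde\phi=sV_n(1+\varepsilon_n),\qquad|\varepsilon_n|\le\frac{|s|T_n}{1-|s|T_n}.
\]
This holds for all but finitely many $s$ in the disc $|s|T_n<1$, and hence for all of them. It also holds for $n=0$, with $\varepsilon_0=0$. Finally, $\varphi_n=1+\sum_{k<n}r_kY_k\varphi_k$ and $T_k\le T_n$.
\end{proof}

\section*{Appendix B. Estimates of the spectral measure}

We write $\Pi(\cdot)$ for the spectral projections of $L$.

\begin{lemma}\label{flat}
Let $Q$ be a bounded function of $L$ that vanishes outside $[0,\lambda]$, and put $z(x)=Qe_x$. If $\lambda T_n\le1/3$, then
\[
\sum_{x\in B_n}m(x)\|z(x)-z(0)\|\le\tfrac32\lambda T_nV_n\|z(0)\| .
\]
Consequently $\|Q\one_{B_n}-V_nz(0)\|\le\frac32\lambda T_nV_n\|z(0)\|$.
\end{lemma}

\begin{proof}
By (\ref{path}), $g(x)-g(0)=\sum_y\eta_x(y)Ag(y)$ for finitely supported $g$. Thus $L\eta_x=e_x-e_0$, and
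\[
z(x)-z(0)=\sum_y\eta_x(y)m(y)Lz(y).
\]
Since $\|Lz(y)\|\le\lambda\|z(y)\|$, the sum $D$ in the statement obeys $D\le\lambda T_n(D+V_n\|z(0)\|)$. This gives the first bound. The second follows from $Q\one_{B_n}=\sum_{B_n}m(x)z(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bounds}]
(i) Take $Q=\Pi(0,\lambda]$, so that $\|z(0)\|^2=\mu(0,\lambda]$. Lemma \ref{flat} gives $\|Q\one_{B_n}\|\ge V_n\|z(0)\|/2$. On the other hand, $\|Q\one_{B_n}\|^2\le V_n-V_n^2/M=V_n^2H_n$.

(ii) First let $M=\infty$, and consider the chain killed on leaving $B_n$, $n\ge1$. For $g$ supported in $B_n$ we have $\langle Ag\rangle_{B_n}=c_0p^{-\alpha n}\langle g\rangle_{B_n}$. By (\ref{path}), the Green function of the killed chain is
\[
\mathsf R_n(x,y)+\rho^n\bigl(c_0^{-1}-\gamma^{-1}p^{-\alpha}\bigr).
\]
It lies between $c_1\rho^n$ and $c_2\rho^n$, where $c_1,c_2>0$ depend only on $p$ and $\alpha$. So the positive normalized principal eigenfunction $g_1$ satisfies
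\[
g_1(0)\ge\frac{c_1}{c_2}\max g_1\ge\frac{c_1}{c_2}V_n^{-1/2}.
\]
Its eigenvalue is at most $\mathcal E(\one_{B_n})/V_n=c_0/\tau_n$. Killing decreases the heat kernel, so $K(\tau_n)\ge e^{-c_0}(c_1/c_2)^2H_n$.

Now let $M<\infty$. Decomposing at the first visit to $0$ gives
\[
\int_0^tP(t',x,0)\,dt'\le\int_0^tP(t',0,0)\,dt',
\]
and the right side is at most $2t/M$ for large $t$. The expected number of jumps out of $B_n$ before time $t$, for the chain started at $0$, is therefore at most $2t\,\mathcal E(\one_{B_n})/M$. For $t=\tau_n/(4c_0)$ this is at most $\frac12(1-V_n/M)$. Hence
\[
\Bigl\langle P(t,0,\cdot)-\frac1M,\ \one_{B_n}-\frac{V_n}M\Bigr\rangle\ge\frac12\Bigl(1-\frac{V_n}M\Bigr)=\frac12V_nH_n .
\]
The squared norms of the two factors are $K(2t)$ and $V_n^2H_n$. The Cauchy--Schwarz inequality gives $K(2t)\ge H_n/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
Fix $n$ with $x,y\in B_n$, and apply Lemma \ref{flat} to $Q=e^{-tL/2}\Pi(0,\lambda]$ with $\lambda$ small. We get $\langle z(x),z(y)\rangle=\|z(0)\|^2(1+O(\lambda))$, uniformly in $t$. The spectrum above $\lambda$ contributes $O(e^{-\lambda t})=o(K(t))$. Let $t\to\infty$, and then $\lambda\to0$.
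\end{proof}

\begin{proof}[Proof of \textup{(\ref{log})}]
For $\beta=1$ we have $M=\infty$, $V_n\sim(1-p^{-1})n/b$ and $T_n\asymp\rho^n$. For small $\lambda$ choose $n$ with $\lambda\rho^n\asymp n^{-1/2}$, so that $n\sim\ln(1/\lambda)/\ln\rho$. Take $Q=\Pi[0,\lambda]$. Lemma \ref{flat} gives $\|Q\one_{B_n}\|^2\sim V_n^2\mu(0,\lambda]$. Also,
\[
0\le V_n-\|Q\one_{B_n}\|^2\le\mathcal E(\one_{B_n})/\lambda=O(n^{1/2}).
\]
Hence $\mu(0,\lambda]\sim1/V_n$. This is a slowly varying function of $\lambda$, so Karamata's theorem gives $K(t)\sim\mu(0,1/t]$, which is (\ref{log}).
\end{proof}

\section*{Appendix C. Solution of the limiting equation}

\begin{lemma}\label{limit}
Assume \textup{(\ref{avg})} with $\beta\ne1$. For each $j\in\mathbb Z$ and $s>0$, the limit $\hat G_j(s)=\lim_{N\to\infty}\rho^{-N}G_{N+j}(q^Ns)$ exists. On each compact interval of $(0,\infty)$, its representing measure has the form \textup{(\ref{limmeas})} as $j\to-\infty$.
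\end{lemma}

\begin{proof}
\emph{Step 1. The admittances of the spheres.} If $u=u_0$ on a ball $C$ of level $k$, then induction in (\ref{adm}) gives
\[
\frac{Y_C}{1+r_kY_C}=\Bigl(\frac{u_0}{sp^k}+\frac{\rho^k}\gamma\Bigr)^{-1}.
\]
Let $n=N+j$. We compare $u$ on $S_n$ with the constant $bp^{n\beta}$. Fix $d\ge1$ and consider the balls $C\subset S_n$ of level $n-d$. By (\ref{avg}), their masses for the two potentials agree up to a factor $1+o(1)$. By Lemma \ref{aux}(i), for both potentials,
\[
Y_C(q^Ns)=q^Nsm(C)\bigl(1+O(p^{-\alpha d})\bigr).
\]
The recursion (\ref{adm}) preserves two-sided bounds of the form $c^{-1}\le Y/Y'\le c$. Letting $N\to\infty$ and then $d\to\infty$, we obtain
\[
\rho^Ny_{N+j}(q^Ns)\to\hat y_j=(p-1)\gamma\rho^{1-j}\frac{z_j}{1+z_j},\qquad z_j=\frac{sq^{-j}}{\gamma bp^\alpha}.
\]

\emph{Step 2. A difference equation.} Fix $s>0$. Let $\hat Y_j$ and $\hat Z_j$, $j\in\mathbb Z$, be subsequential limits of $\rho^NY_{N+j}(q^Ns)$ and $\rho^NZ_{N+j}(q^Ns)$. Define positive sequences by
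\[
\chi_{j+1}=(1+\hat r_j\hat Y_j)\chi_j,\qquad\psi_{j+1}=(1-\hat r_j\hat Z_j)\psi_j .
\]
By (\ref{adm}) and (\ref{Zrec}), both solve
\[
\frac{v_{j+1}-v_j}{\hat r_j}-\frac{v_j-v_{j-1}}{\hat r_{j-1}}=\hat y_jv_j,
\]
that is,
\begin{equation}\label{heine}
(1+z_j)(v_{j+1}+\rho v_{j-1})=\bigl(1+\rho+(p^\alpha+p^{-1})z_j\bigr)v_j .
\end{equation}
The Wronskian $W(v,v')=(v_{j+1}v_j'-v_jv'_{j+1})/\hat r_j$ of two solutions does not depend on $j$, and
\[
\frac1{\hat Y_j+\hat Z_j}=\frac{\chi_j\psi_j}{W(\chi,\psi)} .
\]

Let ${}_2\phi_1(x,y;c;z)$ denote the basic hypergeometric series with base $q$ \cite{GR}. Substituting power series into (\ref{heine}) gives the solutions
\begin{align*}
v^{1}_j&={}_2\phi_1(p^{-1},p^\alpha;q\rho;-qz_j),\\
v^{\rho}_j&=\rho^j\,{}_2\phi_1(p^{-\alpha},p;q/\rho;-qz_j),\\
v^{\infty}_j&=p^{-j}\,{}_2\phi_1(p^{-1},p^{-\alpha};qp^{-\alpha-1};-q/z_j).
\end{align*}
They are extended to all $j$ by (\ref{heine}). The first is defined unless $q\rho\in\{1,q^{-1},q^{-2},\dots\}$, and in particular whenever $\beta<1$.

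Both $\psi$ and $v^\infty$ are bounded as $j\to+\infty$. So their Wronskian vanishes and they are proportional.

If $\beta<1$, Lemma \ref{aux}(i) gives $\hat Y_j=O(p^{j(1-\beta)})$. Then $\chi$ and $v^1$ are bounded as $j\to-\infty$, and their increments divided by $\hat r_j$ tend to zero. Hence $\chi$ is proportional to $v^1$.

If $\beta>1$, Lemma \ref{aux}(i) gives $\hat r_j\hat Y_j\ge\rho-1$. Then $\chi_j=O(\rho^j)$ as $j\to-\infty$, and $W(\chi,v^\rho)=O(\rho^j)$. Hence $\chi$ is proportional to $v^\rho$.

The limit $\hat G_j=\chi_j\psi_j/W(\chi,\psi)$ is thus independent of the subsequence. It depends continuously on $\beta$ in each of the two ranges.

\emph{Step 3. The poles.} Put $\theta(z)=(z)_\infty(q/z)_\infty$. Watson's formula \cite[(4.3.2)]{GR} states that for $|\arg(-z)|<\pi$, and for $c$ and $x/y$ not integer powers of $q$,
\[
{}_2\phi_1(x,y;c;z)=\frac{(y)_\infty(c/x)_\infty\,\theta(xz)}{(c)_\infty(y/x)_\infty\,\theta(z)}\,{}_2\phi_1\Bigl(x,\frac{xq}c;\frac{xq}y;\frac{cq}{xyz}\Bigr)+(x\leftrightarrow y).
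\]
Suppose first that neither $\rho$ nor $p^{\alpha+1}$ is an integer power of $q$. Since $\theta(qz)=-\theta(z)/z$, Watson's formula shows that $v^\infty$ is proportional to $A_1v^1+A_\rho v^\rho$, where $\zeta=-q/z_0$ and
\[
A_1=\frac{(p^{-\alpha})_\infty(qp^{-\alpha})_\infty}{(1/\rho)_\infty}\,\theta(p^{-1}\zeta),\qquad A_\rho=\frac{(p^{-1})_\infty(qp^{-1})_\infty}{(\rho)_\infty}\,\theta(p^{-\alpha}\zeta).
\]
Letting $j\to-\infty$ gives $W(v^\rho,v^1)=1/R$. Therefore
\[
\hat G_j=\begin{cases}-R\,(A_1/A_\rho)\,(v_j^1)^2-Rv_j^1v_j^\rho,&\beta<1,\\[2pt]\phantom{-}R\,(A_\rho/A_1)\,(v_j^\rho)^2+Rv_j^1v_j^\rho,&\beta>1.\end{cases}
\]
In the disc $|z_j|<1$ the functions $v_j^1$ and $v_j^\rho$ are analytic in $s$. The nonzero poles there come from the theta function in the denominator, which in both cases equals $\theta(-q\Lambda/s)$. They lie at $s=-\Lambda q^k$, $k\in\mathbb Z$.

Near $s=-q\Lambda$ we have $\theta(-q\Lambda/s)\sim-(q)_\infty^2(s+q\Lambda)/(q\Lambda)$. Consequently
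\[
\operatorname*{Res}_{s=-q\Lambda}\Bigl(-R\frac{A_1}{A_\rho}\Bigr)=Rq\Lambda\,\frac{(p^{-\alpha})_\infty(qp^{-\alpha})_\infty(\rho)_\infty\,\theta(\rho)}{(p^{-1})_\infty(qp^{-1})_\infty(1/\rho)_\infty(q)_\infty^2}\qquad(\beta<1),
\]
\[
\operatorname*{Res}_{s=-q\Lambda}\Bigl(R\frac{A_\rho}{A_1}\Bigr)=-Rq\Lambda\,\frac{(p^{-1})_\infty(qp^{-1})_\infty(1/\rho)_\infty\,\theta(1/\rho)}{(p^{-\alpha})_\infty(qp^{-\alpha})_\infty(\rho)_\infty(q)_\infty^2}\qquad(\beta>1).
\]
Using $(z)_\infty=(1-z)(qz)_\infty$ and $R(\rho-1)=\kappa/\gamma$, these simplify to $aq^\nu$ and $(MRq\Lambda)^2aq^\nu$, with $a$ from (\ref{a1}) and (\ref{a2}) respectively.

Replacing $s$ by $qs$ multiplies $A_1/A_\rho$ by $\rho$. The residues at $-\Lambda q^k$ are therefore $aq^{\nu k}$ for $\beta<1$ and $(MR\Lambda q^k)^2aq^{\nu k}$ for $\beta>1$. So on $(0,\gamma bp^\alpha q^j)$ the representing measure of $\hat G_j$ is
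\[
\begin{cases}v_j^1(-\lambda)^2\;a\sum_kq^{\nu k}\delta_{\Lambda q^k},&\beta<1,\\[2pt]v_j^\rho(-\lambda)^2(MR\lambda)^2\;a\sum_kq^{\nu k}\delta_{\Lambda q^k},&\beta>1.\end{cases}
\]
Both this measure and $\hat G_j$ depend continuously on $\beta$; note that $M^2a$ does not involve $M$. Hence the formula extends to the countably many excluded values of $\beta$. On compact sets, $v_j^1=1+O(q^{|j|})$ for $\beta<1$ and $v_j^\rho=\rho^j(1+O(q^{|j|}))$ for $\beta>1$, as $j\to-\infty$. This gives (\ref{limmeas}).
\end{proof}

\section*{Appendix D. A pure power law for $\alpha<1$}

\begin{proposition}
Let $0<\alpha<1$ and $1<\nu<\min(2,1/\alpha)$. There is a potential $u\le1$ for which $S(t)\sim Ct^{-\nu}$ with $C>0$.
\end{proposition}

\begin{proof}
Now $\rho<1$. Let $g_s(x,y)$ be the kernel of $(A+s)^{-1}$, and put $\lambda_k=\gamma p^{\alpha(1-k)}$. The eigenfunction expansion of $A$ gives, for $|x-y|_p=p^\ell$ with $\ell\ge1$,
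\[
g_s(x,y)=\sum_{k\ge\ell}\frac{r_k}{(1+s/\lambda_k)(1+s/\lambda_{k+1})},\qquad g_s(0,0)=\sum_{k\ge1}\frac{(p-1)p^{-k}}{s+\lambda_k}.
\]
Thus $g_s(x,y)\le g_0(x,y)=c\rho^\ell$, and the ratio $g_s(x,y)/g_0(x,y)$ tends to $1$ as $s|x-y|_p^\alpha\to0$. Put $g=g_0(0,0)$. The inequality $s/(s+\lambda)\le(s/\lambda)^\vartheta$, with $\nu-1<\vartheta<\min(1,1/\alpha-1)$, gives
\[
g-g_s(0,0)=o(s^{\nu-1}).
\]

In each sphere $S_n$, $n\ge n_0$, choose $n$ points at mutual distances at least $p^{n-1}/n$. List all these points as $x_1,x_2,\dots$ in order of increasing norm. For $x_i\in S_n$,
\[
\varepsilon_i:=\sum_{j\ne i}g_0(x_i,x_j)=O(n^2\rho^n).
\]
So $\varepsilon_i\to0$, and all $\varepsilon_i\le g/2$ if $n_0$ is large. Put $w_i=g_0(0,x_i)^2$, and define $\sigma_i$ by $\sigma_i^{\nu-1}=\sum_{j\ge i}w_j$. Since $w_i/\sigma_i^{\nu-1}=O(1/n)$, we have
\[
\sum_{\sigma_i\le\sigma}w_i\sim\sigma^{\nu-1}\quad\text{as }\sigma\to0.
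\]
Define the potential by $m(x_i)=1+1/(g\sigma_i)$, and $m=1$ elsewhere. The jump rates are bounded, so the chain does not explode.

Apply the resolvent identity to finitely many of the points $x_i$. Bound the off-diagonal part of the matrix $g_s(x_i,x_j)$ between $\pm\operatorname{diag}(\varepsilon_i)$, and pass to the limit. For small $s$, this shows that $g_s(0,0)-F(s)$ lies between the two sums
\[
\sum_i\frac{g_s(0,x_i)^2}{g_s(0,0)\pm\varepsilon_i+g\sigma_i/s}.
\]
Any fixed finite set of terms contributes $O(s)$. For a small fixed $\epsilon>0$, the terms with $|x_i|_p^\alpha\ge s^{\epsilon-1}$ contribute
\[
O\bigl(s^{2(1-\alpha)(1-\epsilon)/\alpha}\ln(1/s)\bigr)=o(s^{\nu-1}).
\]
In the remaining terms $g_s(0,x_i)^2=w_i(1+o(1))$ uniformly, and $\varepsilon_i$ is as small as we please. Hence
\[
F(0)-F(s)\sim\frac1g\sum_i\frac{w_is}{s+\sigma_i}\sim C_1s^{\nu-1},\qquad C_1>0.
\]
Here $S(t)=P(t,0,0)$, because $u(0)=1$. Karamata's theorem gives $\int_t^\infty S(t')\,dt'\sim C_2t^{1-\nu}$. Since $S$ is decreasing, the monotone density theorem \cite[Section 1.7]{BGT} gives $S(t)\sim Ct^{-\nu}$.
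\end{proof}

\end{document}
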